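\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\co{\colon\thinspace}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{The Gordian graph is locally the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the neighbors of any knot in the Gordian graph span a copy of the countable random graph, and that a knot is determined by its neighbors. The main tool is Gabai's theorem on the Thurston norm of Dehn fillings.
\end{abstract}

\section{Introduction}

A basic problem about crossing changes is to decide which patterns of adjacency can occur among knots. The \emph{Gordian graph} has one vertex for each isotopy class of oriented knots in $S^3$, and two distinct knots are \emph{adjacent} if they differ by one crossing change. The best known result on its local structure is due to Hirasawa and Uchida \cite{HU}: every edge lies in arbitrarily large complete subgraphs.

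Here we determine the local structure completely. It is governed by the following theorem.

\begin{thm}\label{thm:Main}
Suppose $\A$ and $\B$ are disjoint finite sets of knots. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a knot $K$ such that each knot in $\A$ is equal or adjacent to $K$.
\item[(2)] There are infinitely many knots which are adjacent to every knot in $\A$ and to no knot in $\B$.
\end{enumerate}
\end{thm}

Clearly (2) implies (1). The converse says that adjacency to finitely many knots never forces adjacency to another one.

Recall that, up to isomorphism, there is exactly one countably infinite graph with the following property: for any disjoint finite sets of vertices $\mathcal U$ and $\mathcal V$, some further vertex is adjacent to all of $\mathcal U$ and to none of $\mathcal V$. This is the \emph{random graph}, or Rado graph. It contains every countable graph as an induced subgraph. See \cite{Ca} for these facts.

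\begin{thm}\label{thm:Rado}
The neighbors of any knot span a subgraph of the Gordian graph isomorphic to the random graph. The same holds for the common neighbors of any nonempty finite set of pairwise adjacent knots.
\end{thm}
\begin{proof}
Let $\sigma$ be such a set, and let $\mathcal U,\mathcal V$ be disjoint finite sets of common neighbors of $\sigma$. Apply Theorem~\ref{thm:Main} to $\A=\sigma\cup\mathcal U$ and $\B=\mathcal V$, with $K$ any knot in $\sigma$.
\end{proof}

The \emph{Gordian complex} of \cite{HU} is the simplicial complex whose simplices are the finite sets of pairwise adjacent knots.

\begin{cor}\label{cor:List}
\begin{enumerate}
\item[(1)] Any two balls of radius one in the Gordian graph are isomorphic.
\item[(2)] Every countable graph is an induced subgraph of the Gordian graph.
\item[(3)] The Gordian complex has no maximal simplex, and the link of every simplex is contractible.
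\item[(4)] If all but finitely many neighbors of a knot $K$ are neighbors of a knot $K'$, then $K=K'$.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1)--(3) follow from Theorem~\ref{thm:Rado}. For (3), note that the link of a simplex is nonempty and that each of its finite subcomplexes lies in a cone inside the link. For (4), if $K\ne K'$, take $\A=\{K\}$ and $\B=\{K'\}$ in Theorem~\ref{thm:Main}.
\end{proof}

The same results hold for unoriented knots: orient $K$, give the knots in $\A$ the induced orientations, and put both orientations of each excluded knot into $\B$. All these results are local. We make no claim about extending an isomorphism between two balls to the whole graph.

Theorem~\ref{thm:Main} contains the theorem of Hirasawa and Uchida, as well as Baader's theorem \cite{Ba} that two knots at distance two have infinitely many common neighbors. Other work on the neighbors of a knot concerns their invariants; see Nakanishi--Ohyama \cite{NO} and Blair--Campisi--Johnson--Taylor--Tomova \cite{BCJTT}. As far as we know, the isomorphism type of the graph of neighbors was not known for any knot.

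The main difficulty is to avoid the set $\B$, since classical invariants need not distinguish its members from those of $\A$. We construct an unknot $\eta$ in the complement of $K$ such that the crossing changes of $K$ which split off $\eta$ produce exactly the knots in $\A$. The knots in Theorem~\ref{thm:Main} are satellites whose pattern is $K\subset S^3\setminus\eta$.

Several ingredients are borrowed. The curve $\eta$ is an iterated commutator, the boundary of a capped grope as in Conant--Teichner \cite{CT}. Brunnian constructions which are undone by any one of several crossing changes appear in Howards--Luecke \cite{HL} and Askitas--Kalfagianni \cite{AK}. The application of Gabai's theorem \cite{Ga} to crossing circles goes back to Scharlemann and Thompson \cite{ST2}, and we also need their theorem on companion tori \cite{ST1}. The linking numbers in Section~\ref{sec:One} are those studied by Kojima and Yamasaki \cite{KY}.

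Section~\ref{sec:Pre} collects the facts we need about crossing changes, simple manifolds and free groups. In Section~\ref{sec:One} we construct $\eta$ when $\A$ is a single knot. In Section~\ref{sec:Join} we show how to combine two such curves into one. In Section~\ref{sec:Sat} we pass to satellites and prove Theorem~\ref{thm:Main}.

\section{Preliminaries}\label{sec:Pre}

All surfaces and $3$--manifolds are orientable. We write $g(K)$ for the genus of a knot $K$ and $b(K)$ for its bridge number.

\subsection{Crossing changes and Dehn fillings}

\begin{defn}
A \emph{crossing disk} for $K$ is a disk $E$ whose interior meets $K$ transversely in two points of opposite signs, and whose boundary $c$ misses $K$. We call $c$ a \emph{crossing circle}. A crossing change is a full twist of $K$ near a crossing disk, or equivalently a $\pm1$--surgery on $c$.

Suppose $\eta$ is a knot disjoint from $K$. A crossing change of $K$ \emph{frees} $\eta$ if its crossing disk misses $\eta$, and after the change $\eta$ bounds a disk disjoint from the new knot.
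\end{defn}

\begin{lem}\label{lem:Shrink}
Suppose $\Sigma\subset S^3\setminus(K\cup c)$ is a compact surface with $\partial\Sigma\cap E=\emptyset$, and every closed curve on $\Sigma$ has linking number zero with $K$. Then $E$ contains a crossing disk which misses $\Sigma$ and defines the same crossing change.
\end{lem}
\begin{proof}
We may assume that $E\cap\Sigma$ consists of circles. By the assumption on linking numbers, none of them separates the two points of $E\cap K$. Join these points by an arc in $E\setminus\Sigma$ and take a small neighborhood of the arc in $E$. Its boundary is parallel to $c$ in $E\setminus K$.
\end{proof}

\begin{thm}[Gabai {\cite[Corollary~2.4]{Ga}}]\label{thm:Gabai}
Let $X$ be a Haken manifold whose boundary consists of tori, and let $T$ be one of these tori. Suppose a surface $\Sigma$ is Thurston norm minimizing in $H_2(X,\partial X)$ and misses $T$. Then $\Sigma$ remains norm minimizing in all Dehn fillings of $X$ along $T$, with at most one exception.
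\end{thm}

\begin{lem}\label{lem:GenusOne}
Suppose the link $K\cup\eta$ is nonsplit and $\eta$ bounds a genus one surface disjoint from $K$. If a crossing change with crossing circle $c$ frees $\eta$, then $\eta$ bounds a genus one surface disjoint from $K\cup c$.
\end{lem}
\begin{proof}
The exterior $X$ of $K\cup\eta\cup c$ is irreducible. Otherwise the unknot $c$ lies in a ball missing $K\cup\eta$, and the surgery does not change this link.

Since $\eta$ has linking number zero with $K$ and with $c$, it has a Seifert surface in $X$. Let $\Sigma$ be one of least genus. This genus is positive. Moreover, $\Sigma$ is norm minimizing in $H_2(X,\partial X)$. Indeed, in a norm minimizing representative we can join oppositely oriented boundary curves by annuli and discard closed components, obtaining a Seifert surface for $\eta$ without increasing the norm.

In the filling along $c$ which performs the crossing change, the class of $\Sigma$ is represented by a disk. So this filling is the exception in Theorem~\ref{thm:Gabai}. Hence $\Sigma$ is norm minimizing in the exterior of $K\cup\eta$, and its genus is one.
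\end{proof}

We need two results on satellite knots.

\begin{thm}[Scharlemann--Thompson {\cite[Section~3]{ST1}}]\label{thm:ST}
Suppose a crossing change lowers the genus of a knot $Z$ by at least two. Then any companion torus of $Z$ can be isotoped, in the complement of $Z$, to miss the crossing circle.
\end{thm}

\begin{thm}[Schubert \cite{Sch1,Sch2}]\label{thm:Schubert}
Let $V\subset S^3$ be an unknotted solid torus, and let $f$ be an orientation and longitude preserving homeomorphism from $V$ onto a tubular neighborhood of a nontrivial knot $J$. Suppose $K\subset V$ has winding number zero and does not lie in a ball in $V$. Then $K$ bounds a surface of genus $g(f(K))$ in $V$, and $b(f(K))\ge b(J)$.
\end{thm}

\subsection{Simple manifolds}

A compact $3$--manifold is \emph{simple} if it is irreducible and $\partial$--irreducible, and every incompressible annulus or torus in it is $\partial$--parallel.

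\begin{thm}[Myers {\cite[Theorem~1.1]{My}}]\label{thm:Myers}
Let $M$ be a compact connected $3$--manifold with no spheres in its boundary. Every properly embedded arc in $M$ is homotopic, relative to its endpoints, to an arc with simple exterior.
\end{thm}

By Haken's theory of normal surfaces, a simple manifold contains only finitely many isotopy classes of connected, incompressible, $\partial$--incompressible surfaces of a given Euler characteristic. See \cite{JO} and \cite[Chapter~6]{Ma}. We use this fact in the following form.

\begin{lem}\label{lem:Finite}
Suppose $N$ is simple. Up to isotopy, only finitely many curves on $\partial N$ are boundary components of connected incompressible surfaces $Q\subset N$ which have $\chi(Q)\ge-1$ and are not $\partial$--parallel.
\end{lem}
\begin{proof}
Such a surface has $\chi(Q)=-1$, and it suffices to show that it is $\partial$--incompressible. A $\partial$--compression would give one or two incompressible annuli, each parallel to an annulus in $\partial N$. We recover $Q$ by attaching a band along an arc in $\partial N$. If this arc lies in one of the annuli in $\partial N$, then some component of $\partial Q$ bounds a disk in $\partial N$, so $Q$ is compressible. Otherwise $Q$ is $\partial$--parallel.
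\end{proof}

\subsection{Multilinear elements of free groups}

Let $G$ be a free group with basis $x_1,\dots,x_m$, and let $e_i=[x_i]\in H_1(G)$. Let $I\subset\mathbb ZG$ be the augmentation ideal, so that $I^d/I^{d+1}\cong H_1(G)^{\otimes d}$. For $w\ne1$ in $G$, let $d$ be the largest integer with $w-1\in I^d$. The \emph{leading term} $\lambda(w)\in H_1(G)^{\otimes d}$ is the class of $w-1$. It is invariant under conjugation, and $\lambda(w^k)=k\lambda(w)$ for $k\neq0$.

\begin{defn}
An element $w\ne1$ is \emph{multilinear} if
$$\lambda(w)=\sum_{\pi\in S_m}c_\pi\, e_{\pi(1)}\otimes\cdots\otimes e_{\pi(m)},\qquad c_\pi\in\{0,1,-1\}.$$
\end{defn}

\begin{lem}\label{lem:Multi}
\begin{enumerate}
\item[(1)] If $u\in G_1$ and $v\in G_2$ are multilinear, then so is $[u,v]\in G_1*G_2$.
\item[(2)] Suppose $m\ge2$ and $w\in G$ is multilinear. Then $w\in[G,G]$, $w$ is not a proper power, and $w$ is not conjugate into a proper free factor of $G$.
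\end{enumerate}
\end{lem}
\begin{proof}
For (1), we have $\lambda([u,v])=\lambda(u)\otimes\lambda(v)-\lambda(v)\otimes\lambda(u)$, and no monomials cancel.

The first two claims of (2) hold because $\lambda(w)$ has degree $m\ge2$ and is indivisible. If $w$ is conjugate into a proper free factor, then $\lambda(w)\in(\ker h)^{\otimes m}$ for some nonzero homomorphism $h\co H_1(G)\to\mathbb Z$. So contracting the $j$th factor of $\lambda(w)$ with $h$ gives zero. The other $m-1$ factors of a monomial determine $\pi$, hence $c_\pi h(e_{\pi(j)})=0$ for all $\pi$ and $j$. Some $c_\pi$ is nonzero, so $h=0$, a contradiction.
\end{proof}

\section{The case of one crossing}\label{sec:One}

From now on we fix a knot $K$.

\begin{defn}
A \emph{marked ball with $m$ strings}, where $m\ge2$, is a pair $(R,\eta)$ as follows. The ball $R\subset S^3$ meets $K$ in a trivial $m$--string tangle, and $\eta\subset\partial R\setminus K$ is a simple closed curve which is multilinear in $\pi_1(R\setminus K)$ with respect to a basis of meridians.

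The marked ball \emph{detects} a set of knots $\A$ if the following conditions hold.
\begin{enumerate}
\item[(D1)] Each knot in $\A$ is obtained from $K$ by a crossing change in the interior of $R$, after which $\eta$ bounds a disk in $R$ disjoint from the new knot.
\item[(D2)] Every crossing change of $K$ which frees $\eta$ yields a knot in $\A$.
\end{enumerate}
\end{defn}

In (D2) the crossing disk is not required to lie in $R$. Note that $\eta$ is always an unknot having linking number zero with $K$.

\begin{lem}\label{lem:One}
Suppose $A$ is equal or adjacent to $K$. Then some marked ball with two strings detects $\{A\}$. It can be chosen disjoint from any one given marked ball.
\end{lem}
\begin{proof}
Choose a crossing change which turns $K$ into $A$, using a nugatory one if $A=K$. It takes place in a small neighborhood $R$ of an arc with endpoints on $K$. A given marked ball meets $K$ in a trivial tangle, so it can be shrunk, preserving $K$, into a neighborhood of an arc. By general position we can therefore make $R$ disjoint from it.

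Regard $A$ as agreeing with $K$ outside $R$. The two strings of $A\cap R$ are separated by a disk $D\subset R$, and $K$ is obtained from $A$ by clasping these strings along an arc which crosses $D$ once. Let $\eta=\partial D$. Then (D1) holds. The Wirtinger presentation of the clasp shows that $\eta$ is the commutator of two meridians forming a basis of $\pi_1(R\setminus K)$. So $(R,\eta)$ is a marked ball.

To prove (D2), consider the universal cover $\mathbb R^3$ of $S^3\setminus\eta$. The lifts of $A$ are copies of $A$, separated by the lifts of $D$. The lifts of $K$ are obtained by clasping each of these copies with the next one. Thus each lift of $K$ has the oriented knot type of $A$, and consecutive lifts have linking number $\pm1$.

Suppose a crossing change of $K$ frees $\eta$ and yields $K'$. Then $K'$ lies in a ball in $S^3\setminus\eta$, so its lifts are copies of $K'$ with pairwise linking numbers zero. The crossing change lifts to an orbit of crossing changes. Since the linking numbers have changed, each of these involves two different lifts of $K$. Such crossing changes do not alter the knot type of any single lift. Hence $K'=A$.
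\end{proof}

\section{Joining two marked balls}\label{sec:Join}

Let $Y$ be the exterior of $K$. This section is devoted to the following inductive step.

\begin{prop}\label{prop:Join}
Suppose $(R_1,\alpha)$ and $(R_2,\beta)$ are disjoint marked balls with $m_1$ and $m_2$ strings, which detect $\A_1$ and $\A_2$. Then there is a marked ball $(R,\eta)$ with $m_1+m_2$ strings which detects $\A_1\cup\A_2$. Moreover, $K\cup\eta$ is nonsplit and $\overline{Y\setminus R}$ is simple.
\end{prop}

We begin with the construction. By Theorem~\ref{thm:Myers}, there is an arc $\delta$ in $\overline{Y\setminus(R_1\cup R_2)}$ which joins $\alpha$ to $\beta$ and has simple exterior. Thicken an annular neighborhood of $\alpha$ in $\partial R_1$ to a thin solid torus $V_1$ lying outside $R_1$. Define $V_2$ similarly, using $\beta$. Joining $V_1$ to $V_2$ by a tube along $\delta$, we get a genus two handlebody $H\subset Y$. Let $\Delta\subset H$ be a meridian disk of the tube. Put
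$$R=R_1\cup H\cup R_2,\qquad O=\overline{Y\setminus R},\qquad N=\overline{Y\setminus H}.$$
Then $R$ is a ball meeting $K$ in a trivial tangle with $m_1+m_2$ strings. The manifold $O$ is homeomorphic to the exterior of $\delta$, so it is simple.

Let $S$ be a genus one surface with one boundary component, and let $a,b\subset S$ be simple closed curves meeting transversely in one point. In $S\times[-1,1]$, the curves $a\times1$ and $b\times(-1)$ are dual to a pair of disjoint vertical disks. Hence we can identify
\begin{equation}\label{eq:Id}
H=S\times[-1,1],\qquad \alpha=a\times1,\qquad\beta=b\times(-1).
\end{equation}
We write $S$ for $S\times0$, and define $\eta=\partial S\subset\partial R$.

In $\pi_1(H)$, the curve $\eta$ is the commutator of a basis. By Nielsen's theorem on the free group of rank two, it is conjugate to $[\alpha,\beta]^{\pm1}$ in $\pi_1(V_1)*\pi_1(V_2)$. Since
$$\pi_1(R\setminus K)=\pi_1(R_1\setminus K)*\pi_1(R_2\setminus K),$$
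Lemma~\ref{lem:Multi} shows that $(R,\eta)$ is a marked ball.

We are free to change the identification (\ref{eq:Id}) by twisting along $\Delta$. This changes $S$ and $\eta$, but not $\alpha$, $\beta$, $R$ or $N$. We will choose the number of twists in Lemma~\ref{lem:Unique}.

\begin{lem}\label{lem:Simple}
The manifold $N$ is simple.
\end{lem}
\begin{proof}
Let $P_i$ be the handlebody $R_i\cap Y$. Then $N$ is the union of $O$ and $P_1\cup P_2$ along a surface $F$ with four components. Each component is a disk with at least two holes, since $\alpha$ and $\beta$ are neither trivial nor meridians. The surface $P_1\cap\partial N$ consists of annuli, whose cores are $\alpha$ and the meridians of the strings. The same holds for $P_2$ and $\beta$. Every component of $\partial F$ is essential in $\partial O$ and in $\partial P_1\cup\partial P_2$. By Lemma~\ref{lem:Multi}(2),
\begin{equation}\label{eq:Twice}
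\text{every essential disk in $P_1\cup P_2$ meets $\alpha\cup\beta$ at least twice.}
\end{equation}
It follows that $F$ is incompressible on both sides, so $N$ is irreducible.

Below, $Q$ will first be an essential disk in $N$, and then an essential annulus or torus. In each case we choose $Q$, among all such surfaces, to minimize $(|\partial Q\cap F|,|Q\cap F|)$ lexicographically. The usual innermost circle and outermost arc arguments give:
\begin{enumerate}
\item[(a)] each circle of $Q\cap F$ is essential in both $Q$ and $F$;
\item[(b)] each arc of $Q\cap F$ is essential in $F$;
\item[(c)] $\partial Q$ and $\partial F$ form no bigon in $\partial N$.
\end{enumerate}
No component of $Q\cap O$ is a disk. Indeed, the boundary of such a component would bound a disk $D\subset\partial O$. If $D$ meets $\partial F$, an outermost arc of $D\cap\partial F$ contradicts (b) or (c). Otherwise $D$ lies in $F$ or in $\partial N$, contrary to (a) or to the assumption that $Q$ is essential.

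Suppose $Q$ is a disk. By (a), $F$ cuts $Q$ into disks, so $Q$ lies in some $P_i$ and misses $F$. This is impossible, because the cores of the annuli $P_i\cap\partial N$ are nontrivial in $\pi_1(P_i)$. Thus $N$ is $\partial$--irreducible. Consequently, an incompressible annulus in $N$ is $\partial$--parallel as soon as a spanning arc is homotopic into $\partial N$ relative to its endpoints.

Now suppose $Q$ is an annulus or torus. If $Q\cap F$ contains a spanning arc of $Q$, then $F$ cuts $Q$ into disks, and one of them lies in $O$. If $Q\cap F$ contains an arc inessential in $Q$, an outermost one cuts off a disk, which must lie in some $P_i$. By (c), the boundary of this disk crosses one annulus of $P_i\cap\partial N$ once and misses the others, contrary to (\ref{eq:Twice}). So $Q\cap F$ consists of circles.

Assume $Q\cap F\ne\emptyset$. A component of $Q\cap O$ is then an incompressible annulus, which is parallel to an annulus in $\partial O$. By minimality the latter does not lie in $F$. Hence some circle of $Q\cap F$ cobounds an annulus $C\subset F$ with a component of $\partial F$, and we may assume that the interior of $C$ misses $Q$. Cut $Q$ along this circle and attach two parallel copies of $C$. We get one or two incompressible annuli with fewer intersections with $F$, so they are $\partial$--parallel. If $Q$ is a torus, it follows that $Q$ bounds a solid torus or is $\partial$--parallel. If $Q$ is an annulus, it follows that its spanning arc is homotopic into $\partial N$. Both conclusions are contradictions.

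Therefore $Q$ misses $F$. Neither $O$ nor $P_i$ contains an incompressible torus, so $Q$ is an annulus. If $Q\subset O$, it is parallel to an annulus in $\partial O$. This annulus contains no component of $F$, so it lies in $\partial N$, a contradiction. Finally, suppose $Q\subset P_i$. By Lemma~\ref{lem:Multi}(2), the cores of the annuli $P_i\cap\partial N$ generate pairwise nonconjugate maximal cyclic subgroups of the free group $\pi_1(P_i)$. Such subgroups are malnormal. Hence both components of $\partial Q$ lie in the same annulus, and a spanning arc of $Q$ is homotopic into that annulus. This is again a contradiction.
\end{proof}

Let $M$ be the exterior of $K\cup\eta$. Cutting $M$ along $S$ gives $N$. By Lemma~\ref{lem:Simple}, $S$ is incompressible and $M$ is irreducible. In particular, $K\cup\eta$ is nonsplit.

\begin{lem}\label{lem:Unique}
The identification {\rm(\ref{eq:Id})} can be chosen so that every genus one Seifert surface for $\eta$ in $M$ is isotopic to $S$.
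\end{lem}
\begin{proof}
The surface $\partial H\setminus\eta$ is incompressible in $H$, so $\eta$ cannot be isotoped off $\partial\Delta$ in $\partial H$. Twisting along $\Delta$ therefore gives infinitely many isotopy classes of curves $\eta\subset\partial H\subset\partial N$. Choose one outside the finite set given by Lemma~\ref{lem:Finite}.

Let $S'\subset M$ be a genus one Seifert surface for $\eta$. It is incompressible, since $\eta$ bounds no disk in $M$. Isotope $S'$ so that $\partial S'\cap\partial S=\emptyset$ and $|S'\cap S|$ is minimal. Then all curves of $S'\cap S$ are essential in both surfaces. Cut $M$ along $S$, and let $Q\subset N$ be the piece of $S'$ containing $\partial S'$. It is incompressible, $\chi(Q)\ge-1$, and its boundary component $\partial S'$ is isotopic to $\eta$ in $\partial H$. By the choice of $\eta$, the surface $Q$ is parallel to a subsurface of $\partial H$.

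The curve $\partial S'$ separates $\partial H$ into two parts, each containing one copy of $S$, and the subsurface lies in one of these parts. Thus the parallelism gives a product region in $M$ between $Q$ and a subsurface of $S$. If $S'\cap S\ne\emptyset$, pushing across this region reduces $|S'\cap S|$. So $S'\cap S=\emptyset$, and $S'=Q$ is parallel to $S$.
\end{proof}

Fix the identification as in Lemma~\ref{lem:Unique}.

\begin{lem}\label{lem:Either}
Suppose $K'$ is a knot disjoint from $H$, and $\eta$ bounds a disk disjoint from $K'$. Then $\alpha$ or $\beta$ bounds a disk disjoint from $K'$.
\end{lem}
\begin{proof}
The curves $\alpha$ and $\beta$ bound disjoint disks in $R_1$ and $R_2$, whose interiors miss $H$. Hence $a$ and $b$ are unknots, and a curve on $S$ in the class $p[a]+q[b]$ has self-linking number $\pm pq$ with respect to the framing given by $S$.

The curve $\partial S$ is null-homotopic in the exterior of $K'\cup\eta$. By the Loop Theorem, $S$ has a compressing disk $D$ in this exterior. If $\partial D$ is nonseparating in $S$, then its self-linking number is zero, so it is isotopic to $a$ or $b$.

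Otherwise $\partial D$ is parallel to $\partial S$. The genus one part of $S\setminus\partial D$, together with $D$, forms a torus $T$ disjoint from $K'$, and we may assume $a,b\subset T$. On a knotted torus the only unknotted essential curve is the meridian, so $T$ is unknotted. One of the two solid tori bounded by $T$ misses $K'$. Its meridian has self-linking number zero, so it is isotopic on $T$ to $a$ or $b$.

In both cases $a$ or $b$ bounds a disk disjoint from $K'$. These curves are isotopic in $H$ to $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Join}]
It remains to check (D1) and (D2). A knot in $\A_1$ is obtained by a crossing change in $R_1$, after which $\alpha$ bounds a disk in $R_1$ missing the knot. Compressing $S$ along this disk, we get a disk in $R$ which is bounded by $\eta$ and misses the knot. The same applies to $\A_2$. This proves (D1).

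Suppose a crossing change with crossing disk $E$ frees $\eta$ and yields $K'$. By Lemma~\ref{lem:GenusOne}, $\eta$ bounds a genus one surface disjoint from $K\cup\partial E$. By Lemma~\ref{lem:Unique}, after moving $E$ by an ambient isotopy preserving $K$ and $\eta$, we may assume that this surface is $S$.

Every curve on $S$ has linking number zero with $K$, since $\alpha$ and $\beta$ do. By Lemma~\ref{lem:Shrink}, we may assume that $E$ misses $S$, and hence that it misses $H$. Now Lemma~\ref{lem:Either} shows that the crossing change frees $\alpha$ or $\beta$. By (D2) for the two given marked balls, $K'\in\A_1\cup\A_2$.
\end{proof}

\section{Satellites with prescribed neighbors}\label{sec:Sat}

In order to apply Theorem~\ref{thm:ST}, we need a lower bound on the genus.

\begin{lem}\label{lem:Genus}
Suppose $(R,\eta)$ is a marked ball with $m$ strings and $O=\overline{Y\setminus R}$ is simple. If $\Sigma$ is a Seifert surface for $K$ disjoint from $\eta$, then $2g(\Sigma)-1\ge m$.
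\end{lem}
\begin{proof}
Let $P=R\cap Y$ and $W=\partial R\cap Y$. Regard $\Sigma$ as a surface in $Y$ whose boundary meets each meridian of $K$ once. Then $\Sigma\cap W$ consists of $m$ arcs and some circles. A disk in $W$ bounded by one of these circles misses $\eta$, since $\eta$ is essential in $W$. By surgering $\Sigma$ along innermost such disks and discarding closed components, we may assume that all the circles are essential in $W$. This does not increase the genus.

Suppose some component $D$ of $\Sigma\cap P$ or $\Sigma\cap O$ is a disk. Then $\partial D$ is inessential in $\partial P$ or $\partial O$, respectively. For $P$ this follows from Lemma~\ref{lem:Multi}(2), since $D$ misses $\eta$, and for $O$ it follows from $\partial$--irreducibility. If $\partial D$ contained an arc of $\partial\Sigma$, it would cross a meridian exactly once and would be essential. So $\partial D$ is a circle in $W$. The curves of $\partial W$ are essential in $\partial P$ and $\partial O$, so $\partial D$ is inessential in $W$, a contradiction.

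Hence $\chi(\Sigma)=\chi(\Sigma\cap P)+\chi(\Sigma\cap O)-m\le-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Assume (1). We may suppose that $\A$ is nonempty, since otherwise we can take any $K\notin\B$ and replace $\A$ with $\{K\}$. List the knots of $\A$ as $A_1,\dots,A_n$, with enough repetitions that $n\ge2$ and $n>g(B)$ for all $B\in\B$.

By Lemma~\ref{lem:One}, some marked ball with two strings detects $\{A_1\}$. Given a marked ball which detects $\{A_1,\dots,A_i\}$, the same lemma provides a disjoint one which detects $\{A_{i+1}\}$, and we join the two by Proposition~\ref{prop:Join}. In the end we get a marked ball $(R,\eta)$ with $2n$ strings which detects $\A$, such that $K\cup\eta$ is nonsplit and $\overline{Y\setminus R}$ is simple.

Let $V$ be the exterior of $\eta$. It is an unknotted solid torus in which $K$ has winding number zero and does not lie in a ball. Let $J$ be any knot whose bridge number exceeds those of all knots in $\A\cup\B$. Choose $f$ as in Theorem~\ref{thm:Schubert}, and put $Z=f(K)$. Then $b(Z)\ge b(J)$. So $Z\notin\A\cup\B$, and infinitely many knots $Z$ arise as $J$ varies. By Theorem~\ref{thm:Schubert} and Lemma~\ref{lem:Genus},
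\begin{equation}\label{eq:Genus}
g(Z)\ge n+1.
\end{equation}

Let $A\in\A$. By (D1), a crossing change in $V$ turns $K$ into a copy of $A$ lying in a ball in $V$. The map $f$ does not change the type of a knot in a ball. Hence $Z$ is adjacent to $A$.

Finally, suppose a crossing change turns $Z$ into a knot $B\in\B$. By (\ref{eq:Genus}), it lowers the genus by at least two. By Theorem~\ref{thm:ST}, we may assume that the crossing circle misses the companion torus $f(\partial V)$. Every curve on this torus has linking number zero with $Z$, so by Lemma~\ref{lem:Shrink} we may assume that the crossing disk lies in $f(V)$. Thus $B=f(K')$, where $K'$ is obtained from $K$ by a crossing change in $V$.

Since $b(B)<b(J)$, Theorem~\ref{thm:Schubert} shows that $K'$ lies in a ball in $V$. So $K'$ has the knot type of $B$, and the crossing change from $K$ to $K'$ frees $\eta$. By (D2) we have $B\in\A$, which contradicts $\A\cap\B=\emptyset$. Hence $Z$ is adjacent to no knot in $\B$.
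\end{proof}

\end{document}
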